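\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\fP}{\mathfrak P}
\newcommand{\sV}{\mathsf V}
\newcommand{\sL}{\mathsf L}
\newcommand{\OT}{\mathsf{OT}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bM}{\mathbf M}
\newcommand{\bS}{\mathbf S}
\newcommand{\bO}{\mathbf O}
\newcommand{\bU}{\mathbf U}
\newcommand{\bSig}{\mathbf\Sigma}
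\newcommand{\rF}{\mathrm F}
\newcommand{\tp}{^{\intercal}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Limit Laws for Gromov-Wasserstein Alignment in Low Dimensions]{Limit Laws for Gromov-Wasserstein Alignment in Low Dimensions: A Sharp Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The empirical Gromov-Wasserstein (GW) cost converges at the parametric rate when one of two compactly supported populations has dimension at most three. Rioux, Goldfeld, and Kato found its limit law for discrete and certain semi-discrete populations, and left the general case open. We settle this problem. The empirical quadratic GW cost has a $\sqrt n$-limit law for every compactly supported pair of measures on $\RR^{d_0}$ and $\RR^{d_1}$ if and only if $\min\{d_0,d_1\}\le2$. The positive statement requires no density, connectedness, or uniqueness assumption, and holds for every $(p,q)$-GW cost with $p\ge2$ and $q\ge1$. In dimension three, the same law holds under a mild condition on one support and, for the quadratic cost, whenever the populations are isomorphic. However, we construct two measures on $\RR^3$ for which the rescaled error is tight and does not converge. The threshold comes from Sard's theorem for differences of Kantorovich potentials. As an application, we obtain the limit law of the GW statistic for isomorphism of random graphs with arbitrary bounded edge weights.
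\end{abstract}

\maketitle

\section{Introduction}

The Gromov-Wasserstein (GW) distance \cite{Mem} compares two probability measures through the distances within their supports. For a pair $\mu=(\mu_0,\mu_1)$ of compactly supported probability measures on $\RR^{d_0}$ and $\RR^{d_1}$, the $p$-th power of the $(p,q)$-GW distance is
\begin{equation}\label{eq:GW}
\sV(\mu)=\min_{\pi\in\Pi(\mu)}\iint\big|\|x-x'\|^q-\|y-y'\|^q\big|^p\,d\pi(x,y)\,d\pi(x',y'),
\end{equation}
where $\Pi(\mu)$ is the set of couplings of $\mu_0$ and $\mu_1$. The case $p=q=2$ is called quadratic. Let $\hat\mu_n$ be the pair of empirical measures of two independent i.i.d.\ samples of size $n$. Inference for $\sV(\mu)$ depends on the asymptotic law of
\[
T_n=\sqrt n\big(\sV(\hat\mu_n)-\sV(\mu)\big).
\]

For $p\ge2$, $q\ge1$, and $\min\{d_0,d_1\}\le3$, the sequence $T_n$ is bounded in $L^1$ \cite{ZGMS,LOW}. Rioux, Goldfeld, and Kato \cite{RGK} identified its limit in the quadratic case when both measures are finitely supported. They also treated the case where one is finitely supported and the other has a density, under a twist condition and a connectedness condition. They left open whether a limit law holds for general compactly supported measures in low dimensions, noting that their simulations suggest one at least under the null hypothesis $\sV(\mu)=0$. We answer this question. The threshold turns out to differ from the one for the rate of convergence.

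\begin{theorem}[Dimension threshold]\label{thm:main}
Let $p=q=2$. The sequence $T_n$ converges in distribution for every pair of compactly supported probability measures on $\RR^{d_0}$ and $\RR^{d_1}$ if and only if $\min\{d_0,d_1\}\le2$.
\end{theorem}

\subsection{Contributions}
Near a minimizer $\pi$ of \eqref{eq:GW}, the GW problem linearizes to an optimal transport (OT) problem with a cost $c_\pi$. The candidate limit of $T_n$ is an infimum, over minimizers $\pi$, of the supremum of a Gaussian process over the potentials for $c_\pi$. The difficulty is that the cost moves with the marginals, and the set of potentials may shrink abruptly when the cost moves.

We show that no such shrinking occurs if the difference of any two potentials maps the support onto a Lebesgue null set (Theorem \ref{thm:stability}). This Sard-type property holds automatically in dimension at most two. It also holds for all supports made of countably many rectifiably connected pieces. We deduce a limit law for all $p\ge2$ and $q\ge1$ (Theorem \ref{thm:limit}). It contains the discrete and semi-discrete limit laws of \cite{RGK}, and removes the density, twist, and connectedness assumptions from the latter.

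In dimension three, Sard's theorem fails at the relevant level of smoothness. We turn Whitney's example of this failure into a pair of measures for which $T_n$ has no limit (Theorem \ref{thm:counter}). Theorem \ref{thm:main} follows from Theorems \ref{thm:limit} and \ref{thm:counter}. Finally, we prove that the quadratic cost has no such pathology under the null (Theorem \ref{thm:null}), and apply the theory to graph isomorphism testing.

\subsection{Literature Review}
The closest works are \cite{RGK} and \cite{RMPG}. The latter extends the discrete limit law to arbitrary costs on finite spaces, with a limit of the same form as ours. Both use stability results for finite-dimensional quadratic programs. Both also treat entropic regularization, which we do not consider.

Rates of convergence were obtained in \cite{ZGMS,KW} for the quadratic cost and in \cite{LOW} for general exponents. The Lipschitz bound in Theorem \ref{thm:stability}, and the idea of linearizing along the whole segment between two pairs of marginals, are due to Leung, Okada, and Wong \cite{LOW}. Our entropy estimate is a uniform-norm variant of theirs, and uses the lower complexity adaptation principle of \cite{HSM}.

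For OT with a fixed smooth cost, a limit law holds for all compactly supported measures in dimension at most three \cite{HKSM}. Theorem \ref{thm:main} shows that GW behaves differently. Infima of OT values over a family of costs were studied in \cite{HMWM} under a continuity condition on the sets of potentials, for which uniqueness of potentials is sufficient. Uniqueness was studied in \cite{SHM}, and was proved for rectifiably connected supports in \cite{Ford}. Our planar argument is a form of the Morse-Sard theorems of \cite{Bates,PZ}.

\section{Background and Preliminary Results}

\subsection{Notation}
Set $\cX_i=\spt(\mu_i)$, $\cZ=\cX_0\times\cX_1$, and $\fP=\mathcal P(\cX_0)\times\mathcal P(\cX_1)$. For a pair of signed measures $\nu$ and a pair of functions $\varphi$, write $\nu(\varphi)=\int\varphi_0\,d\nu_0+\int\varphi_1\,d\nu_1$. A function of the form $(f\oplus g)(x,y)=f(x)+g(y)$ is called \emph{separable}. Lebesgue outer measure on $\RR$ is denoted by $|\cdot|$. Positive constants $c,C$ may change from line to line.

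\subsection{Optimal Transport}
Let $K$ be the integrand in \eqref{eq:GW}, viewed as a function on $\cZ\times\cZ$. For a finite signed measure $\gamma$ on $\cZ$, set $J(\gamma)=\iint K\,d\gamma\,d\gamma$ and $c_\gamma=2\int K(\cdot,z')\,d\gamma(z')$. Then
\begin{equation}\label{eq:expand}
J(\gamma)=J(\pi)+\int c_\pi\,d(\gamma-\pi)+J(\gamma-\pi).
\end{equation}
Fix $x^\circ\in\cX_0$. For $\gamma\in\mathcal P(\cZ)$, let $\cF_\gamma$ be the set of pairs $\varphi$ satisfying
\[
\varphi_0(x)=\min_{y\in\cX_1}\{c_\gamma(x,y)-\varphi_1(y)\},\quad
\varphi_1(y)=\min_{x\in\cX_0}\{c_\gamma(x,y)-\varphi_0(x)\},\quad \varphi_0(x^\circ)=0 .
\]
The union $\cF=\bigcup_\gamma\cF_\gamma$ is compact in the uniform norm, by the Arzel\`a-Ascoli theorem. We regard pairs of signed measures as elements of the separable Banach space $\mathcal C(\cF)$, with norm $\|\cdot\|_\cF$.

By Kantorovich duality \cite[Theorem 5.10]{Vil}, the OT value of $\nu\in\fP$ for the cost $c_\gamma$ is $\OT_\gamma(\nu)=\max_{\varphi\in\cF_\gamma}\nu(\varphi)$. Let $\cD_\gamma(\nu)$ be the set of maximizers, called \emph{potentials}, and put $\cD_\gamma=\cD_\gamma(\mu)$. Since $\mu_0$ and $\mu_1$ have full support, every continuous pair with $\varphi_0\oplus\varphi_1\le c_\gamma$ and $\mu(\varphi)=\OT_\gamma(\mu)$ belongs to $\cD_\gamma$ after normalization.

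\subsection{Gromov-Wasserstein Distances}
A minimizer in \eqref{eq:GW} is a \emph{GW plan}, and $\Pi^\star$ is the set of GW plans for $\mu$. By \eqref{eq:expand}, every GW plan $\pi$ is an OT plan for the cost $c_\pi$. We use the following elementary facts. They follow from the gluing lemma and from the uniform convergence $c_{\gamma_n}\to c_\gamma$ when $\gamma_n\to\gamma$ weakly.
\begin{enumerate}
\item[(F1)] If $\gamma_n\to\gamma$ and $\nu_n\to\nu$ weakly, every limit point of a sequence $\varphi^n\in\cD_{\gamma_n}(\nu_n)$ lies in $\cD_\gamma(\nu)$.
\item[(F2)] The functional $\sV$ is weakly continuous, and weak limits of GW plans are GW plans for the limiting marginals.
\item[(F3)] For $\pi\in\Pi(\nu)$ and $\nu'\in\fP$, there is $\pi'\in\Pi(\nu')$ with $\|\pi-\pi'\|_{\rm TV}\le\sum_i\|\nu_i-\nu_i'\|_{\rm TV}$.
\item[(F4)] If $\pi_t\to\pi$ weakly and $\|\pi_t-\pi_t'\|_{\rm TV}=O(t)$ as $t\downarrow0$, then $J(\pi_t-\pi)=J(\pi_t'-\pi)+o(t)$.
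\end{enumerate}

In the quadratic case with centered marginals, put $\bM_\pi=\int xy\tp d\pi$. Expanding the square gives, for $\pi,\pi'\in\Pi(\mu)$,
\begin{equation}\label{eq:quad}
J(\pi)=\mathsf S_1(\mu)-4\int\|x\|^2\|y\|^2d\pi-8\|\bM_\pi\|_\rF^2,\qquad J(\pi-\pi')=-8\|\bM_\pi-\bM_{\pi'}\|_\rF^2,
\end{equation}
where $\mathsf S_1(\mu)$ depends only on the marginals. Following \cite{ZGMS}, define
\[
c_\bA(x,y)=-4\|x\|^2\|y\|^2-32x\tp\bA y,\qquad \Phi(\bA)=32\|\bA\|_\rF^2+\min_{\pi\in\Pi(\mu)}\int c_\bA\,d\pi .
\]
Completing the square in \eqref{eq:quad} shows that the GW plans are exactly the OT plans for the costs $c_\bA$ with $\bA$ minimizing $\Phi$. For such a plan, $\bA=\bM_\pi/2$ and $c_\pi-c_\bA$ is separable.

\section{Gromov-Wasserstein Distance in Low Dimensions}

\subsection{Stability analysis}
For $\eta\in\mathcal C(\cF)$, define
\[
\sigma_\gamma(\eta)=\max_{\varphi\in\cD_\gamma}\eta(\varphi),\qquad \sL(\eta)=\inf_{\pi\in\Pi^\star}\sigma_\pi(\eta).
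\]
The functional $\sL$ is $1$-Lipschitz and positively homogeneous. Given $\pi\in\Pi^\star$ and $\varphi,\psi\in\cD_\pi$, put
\begin{equation}\label{eq:h}
h_0=\psi_0-\varphi_0,\qquad h_1=\varphi_1-\psi_1 .
\end{equation}
Then $h_0(x)=h_1(y)$ on $\spt(\pi)$, and hence $h_0(\cX_0)=h_1(\cX_1)$.

\begin{definition}[Sard property]
The pair $\mu$ has the \emph{Sard property} if $|h_0(\cX_0)|=0$ for all $\pi\in\Pi^\star$ and all $\varphi,\psi\in\cD_\pi$.
\end{definition}

The next result holds for any continuous symmetric kernel $K$ on a product of compact metric spaces.

\begin{theorem}[Stability]\label{thm:stability}
For all $\nu,\nu'\in\fP$, we have $|\sV(\nu)-\sV(\nu')|\le\|\nu-\nu'\|_\cF$. Suppose that $t_n\downarrow0$, $\nu_n\in\fP$, and $(\nu_n-\mu)/t_n\to\eta$ in $\mathcal C(\cF)$. Then
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}\frac{\sV(\nu_n)-\sV(\mu)}{t_n}\le\sL(\eta).
\end{equation}
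The quotient converges to $\sL(\eta)$ provided that
\begin{equation}\label{eq:lower}
\liminf_{t\downarrow0}\frac{\sV(\mu+t(\nu-\mu))-\sV(\mu)}{t}\ge\sL(\nu-\mu)\quad\text{for all }\nu\in\fP .
\end{equation}
The Sard property implies \eqref{eq:lower}.
\end{theorem}

The proof is in Appendix \ref{app:stability}. Its main step approximates the difference of two potentials by a function with finitely many values. This creates a strictly positive slack in the dual constraint, which survives small perturbations of the cost.

A \emph{$k$-cell} is the image of $[0,1]^k$ under a $\mathcal C^2$ map. We write $\dim\cX\le k$ if finitely many $k$-cells cover $\cX$. This holds for every compact subset of $\RR^k$ or of a $k$-dimensional $\mathcal C^2$ submanifold. A compact set $\cX$ is \emph{tame} if it is a countable union of sets, each contained either in a $2$-cell or in the closure of a rectifiable path component of $\cX$. Examples include all sets with $\dim\cX\le2$, countable compact sets, and finite unions of closures of bounded connected open sets.

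\begin{proposition}[Sufficient condition]\label{prop:tame}
Let $p\ge2$ and $q\ge1$. If $\cX_0$ or $\cX_1$ is tame, then $\mu$ has the Sard property.
\end{proposition}

\subsection{Distributional limits}
We allow estimators slightly more general than the empirical measures.

\begin{assumption}\label{assn}
The estimator is $\hat\mu_n=n^{-1}\sum_{j=1}^n\xi_j$, where $\xi_1,\xi_2,\dots$ are i.i.d.\ random elements of $\fP$ with mean $\mu$.
\end{assumption}

Let $G$ be the centered Gaussian process on $\cF$ with the covariance of $\varphi\mapsto\xi_1(\varphi)$. For the empirical measures of independent samples, $G(\varphi)=G_{\mu_0}(\varphi_0)+G_{\mu_1}(\varphi_1)$ with independent Brownian bridges $G_{\mu_0}$ and $G_{\mu_1}$.

\begin{theorem}[Limit distributions]\label{thm:limit}
Let $p\ge2$ and $q\ge1$, and let Assumption \ref{assn} hold. Suppose that one of the two supports has dimension at most three, and that one of them is tame. Then
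\begin{equation}\label{eq:limit}
T_n\stackrel d\longrightarrow\inf_{\pi\in\Pi^\star}\ \max_{\varphi\in\cD_\pi}G(\varphi).
\end{equation}
In particular, \eqref{eq:limit} holds with no further assumption if $\dim\cX_0\le2$ or $\dim\cX_1\le2$.
\end{theorem}

Proposition \ref{prop:tame} and Theorem \ref{thm:limit} are proved in Appendices \ref{app:tame} and \ref{app:limit}.

\begin{remark}[Discrete and semi-discrete populations]
Theorem \ref{thm:limit} applies whenever one measure is finitely supported, the other being any compactly supported measure in any dimension. For $p=q=2$, writing out the separable part of $c_\pi$ turns \eqref{eq:limit} into the limits found in \cite{RGK}.
\end{remark}

\begin{remark}[Asymptotic normality]
If a tame support is connected, then $h_0(\cX_0)$ is an interval of length zero, so each $\cD_\pi$ is a singleton. If the GW plan is also unique, the limit in \eqref{eq:limit} is a centered, possibly degenerate, normal variable.
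\end{remark}

\section{Failure of the Limit Law in Dimension Three}

Tameness cannot be dropped from Theorem \ref{thm:limit}. Nor can the theorem be repaired by changing the formula for the limit.

\begin{theorem}[Nonexistence of a limit]\label{thm:counter}
Let $p=q=2$. There are compactly supported probability measures $\mu_0,\mu_1$ on $\RR^3$ such that, for the empirical measures of independent samples, $T_n$ is bounded in $L^2$ and does not converge in distribution.
\end{theorem}

Isometric embedding gives the same conclusion for all $d_0,d_1\ge3$.

The proof, in Appendix \ref{app:counter}, has two components. The first is a measure on a Whitney arc. Its potentials are not unique at one matrix $\bA^\star$, but are unique along the arc at nearby matrices with a nonzero third column. The second is a small component that can be tuned so that such a matrix ties with $\bA^\star$ as a minimizer of $\Phi$. Tunings with a tie and tunings without one are both dense, and a Baire category argument concludes.

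\section{Testing for Isomorphism}

Recall that $\sV(\mu)=0$ exactly when an isometry $\iota:\cX_0\to\cX_1$ maps $\mu_0$ to $\mu_1$ \cite{Mem}. Let $\mathcal I$ be the set of these isometries, and let
\[
\mathcal H=\Big\{h:\cX_0\to\RR\ :\ h(x)-h(x')\le2\int\big(\|x-z\|^2-\|x'-z\|^2\big)^2d\mu_0(z)\ \text{ for all }x,x'\in\cX_0\Big\}.
\]

\begin{theorem}[Limit distribution under the null]\label{thm:null}
Let $p=q=2$ and $\sV(\mu)=0$. Then \eqref{eq:lower} holds, in every dimension and for arbitrary compact supports. If $\dim\cX_0\le3$ and Assumption \ref{assn} holds, then
\begin{equation}\label{eq:null}
\sqrt n\,\sV(\hat\mu_n)\stackrel d\longrightarrow\inf_{\iota\in\mathcal I}\ \sup_{h\in\mathcal H}G(h,-h\circ\iota^{-1}).
\end{equation}
\end{theorem}

The proof, in Appendix \ref{app:null}, does not use the Sard property. Instead, it removes the small-scale drift of a perturbed plan by means of a measure-preserving flow.

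To test isomorphism of random graphs on $N$ vertices, \cite{RGK} maps a graph with symmetric weights $W_{ij}\in[0,w]$ to the probability measure
\[
\zeta(W)=\frac1{N(N+1)(N-1)}\sum_{i\ne j}\delta_{-e_i+W_{ij}e_j}+\frac1{N+1}\sum_i\delta_{-e_i}
\]
on $\RR^N$. The two populations are $\mu_k=\EE\,\zeta(W^k)$, $k=0,1$, and they are estimated by averaging $\zeta$ over i.i.d.\ sampled graphs. The limit law was proved there for finitely supported weight distributions, and was examined by simulation for continuous ones.

\begin{corollary}[Graphs with general weights]
Let $p=q=2$. For every $N$ and arbitrary weight distributions on $[0,w]$, this statistic satisfies \eqref{eq:limit}. Under the null it satisfies \eqref{eq:null}.
\end{corollary}

\begin{proof}
Assumption \ref{assn} holds, and both populations are supported on finitely many segments. Apply Theorems \ref{thm:limit} and \ref{thm:null}.
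\end{proof}

\section{Concluding Remarks}

For the quadratic GW cost between compactly supported measures, a $\sqrt n$-limit law always exists precisely when the smaller dimension is at most two. In dimension three, it can fail only if the populations are not isomorphic and neither support is tame.

Several questions are not treated here. We have not considered unbounded supports, or limit laws for $p<2$. Our counterexample is specific to $p=q=2$. Finally, the limit in \eqref{eq:null} vanishes when the support is tame and connected, and finding the finer limit in that case requires other methods.

\appendix
\section{Proofs of Main Results}

\subsection{Proof of Theorem \ref{thm:stability}}\label{app:stability}

We begin with the lower semicontinuity of the set of potentials.

\begin{lemma}\label{lem:lsc}
Suppose that $\mu$ has the Sard property and that $\gamma_n\to\pi\in\Pi^\star$ weakly. Then $\liminf_n\sigma_{\gamma_n}(\eta)\ge\sigma_\pi(\eta)$ for every $\eta=\nu-\mu$ with $\nu\in\fP$.
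\end{lemma}

\begin{proof}
Pass to a subsequence realizing the lower limit, and choose $\varphi^n\in\cD_{\gamma_n}$. By (F1), we may assume that $\varphi^n\to\varphi\in\cD_\pi$. The nonnegative functions $r_n=c_{\gamma_n}-\varphi_0^n\oplus\varphi_1^n$ converge uniformly to $r=c_\pi-\varphi_0\oplus\varphi_1$. Fix $\psi\in\cD_\pi$ and define $h_0,h_1$ by \eqref{eq:h}. Since $\psi_0\oplus\psi_1\le c_\pi$, we have $h_0(x)-h_1(y)\le r(x,y)$ on $\cZ$.

The set $R=h_0(\cX_0)=h_1(\cX_1)$ is compact and null. Given $\epsilon\in(0,1)$, let $\Omega$ be a finite union of components of $[\min R,\max R]\setminus R$ with $|\Omega|\ge\max R-\min R-\epsilon$. Put $F(s)=\min R+|\Omega\cap(-\infty,s]|$. This function is nondecreasing and $1$-Lipschitz. On $R$ it takes finitely many values and satisfies $|F(s)-s|\le\epsilon$.

Consider $\delta(x,y)=F(h_0(x))-F(h_1(y))$, which takes finitely many values. There is $\delta_*>0$ such that, wherever $\delta$ is positive,
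\[
\delta_*\le\delta(x,y)\le h_0(x)-h_1(y)\le r(x,y).
\]
At these points $(1-\epsilon)\delta\le r-\epsilon\delta_*$. Hence $(1-\epsilon)\delta\le r_n$ on all of $\cZ$ for large $n$. In other words, the pair
\[
\psi^n=\big(\varphi^n_0+(1-\epsilon)F\circ h_0,\ \varphi_1^n-(1-\epsilon)F\circ h_1\big)
\]
satisfies $\psi_0^n\oplus\psi_1^n\le c_{\gamma_n}$. Moreover, $\mu(\psi^n)=\mu(\varphi^n)$ because $\delta=0$ on $\spt(\pi)$. So $\psi^n\in\cD_{\gamma_n}$ after normalization. The uniform limit of $\psi^n$ is within $C\epsilon$ of $\psi$, and thus $\liminf_n\sigma_{\gamma_n}(\eta)\ge\eta(\psi)-C\epsilon$. Let $\epsilon\downarrow0$ and maximize over $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Let $\pi$ be a GW plan for $\nu$, and let $\gamma\in\Pi(\nu')$ be an OT plan for $c_\pi$. Applying \eqref{eq:expand} to $\pi+\theta(\gamma-\pi)$ with $\theta\in[0,1]$ gives the one-step bound of \cite{LOW},
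\begin{equation}\label{eq:onestep}
\sV(\nu+\theta(\nu'-\nu))-\sV(\nu)\le\theta\big(\OT_\pi(\nu')-\OT_\pi(\nu)\big)+4\|K\|_\infty\theta^2 .
\end{equation}
Put $\nu_t=\nu+t(\nu'-\nu)$ and $v(t)=\sV(\nu_t)$, and let $\pi_t$ be a GW plan for $\nu_t$. The function $v$ is Lipschitz by (F3). At a point of differentiability $t\in(0,1)$, apply \eqref{eq:onestep} with $(\nu_t,\nu)$ in place of $(\nu,\nu')$ and let $\theta\downarrow0$. This yields
\begin{equation}\label{eq:deriv}
v'(t)\ge\frac{\OT_{\pi_t}(\nu_t)-\OT_{\pi_t}(\nu)}t\ge\max_{\varphi\in\cD_{\pi_t}(\nu)}(\nu'-\nu)(\varphi).
\end{equation}
Integration gives $\sV(\nu')-\sV(\nu)\ge-\|\nu'-\nu\|_\cF$, and the Lipschitz bound follows by symmetry.

Now fix $\nu\in\fP$ and put $\eta=\nu-\mu$. For $\pi\in\Pi^\star$ and $s\in(0,1]$, use \eqref{eq:onestep} between $\mu$ and $\mu+s\eta$, with $\theta=t/s$. We obtain
\[
\limsup_{t\downarrow0}\frac{\sV(\mu+t\eta)-\sV(\mu)}t\le\frac{\OT_\pi(\mu+s\eta)-\OT_\pi(\mu)}s\le\eta(\varphi^s),\qquad\varphi^s\in\cD_\pi(\mu+s\eta).
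\]
Letting $s\downarrow0$ and using (F1) bounds the left side by $\sigma_\pi(\eta)$, and hence by $\sL(\eta)$.

Along the same segment, \eqref{eq:deriv} reads $v'(t)\ge\sigma_{\pi_t}(\eta)$ for almost every $t$. The potentials here are those of the unperturbed marginals. By (F2), all limit points of $\pi_t$ as $t\downarrow0$ lie in $\Pi^\star$. Under the Sard property, Lemma \ref{lem:lsc} therefore gives $\liminf_{t\downarrow0}\sigma_{\pi_t}(\eta)\ge\sL(\eta)$. Integration proves \eqref{eq:lower}.

Finally, let $\eta_n=(\nu_n-\mu)/t_n\to\eta$. For $n\ge m$, we have $\mu+t_n\eta_m\in\fP$ and
\[
|\sV(\nu_n)-\sV(\mu+t_n\eta_m)|\le t_n\|\eta_n-\eta_m\|_\cF .
\]
Divide by $t_n$, and let $n\to\infty$ and then $m\to\infty$. The upper bound along segments gives \eqref{eq:upper}, and \eqref{eq:lower} gives the matching lower bound.
\end{proof}

\subsection{Proof of Proposition \ref{prop:tame}}\label{app:tame}

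The formulas defining $c_\gamma(\cdot,y)$ and $\varphi_0$ extend these functions to $\RR^{d_0}$.

\begin{lemma}\label{lem:semiconcave}
Let $p\ge2$, $q\ge1$, and let $\phi:[0,1]^k\to\RR^{d_0}$ be $\mathcal C^2$. There is $\Lambda$ such that the functions
\[
\Lambda\|s\|^2-c_\gamma(\phi(s),y)\quad\text{and}\quad\Lambda\|s\|^2-\varphi_0(\phi(s))
\]
are convex, bounded, and Lipschitz in $s$, uniformly over $\gamma\in\mathcal P(\cZ)$, $y\in\cX_1$, and $\varphi\in\cF$.
\end{lemma}

\begin{proof}
Let $f(a)=|a^q-b|^p$, with $a,b\ge0$ in bounded ranges. This function is $\mathcal C^1$, with $f'(0)\le0$. For $a>0$,
\[
f''(a)\le p(p-1)q^2|a^q-b|^{p-2}a^{2q-2}+pq(q-1)a^{pq-2}\le 2C,
\]
because the term containing $a^{q-2}$ is positive only if $a^q>b$. Thus $f(a)-Ca^2$ is concave and nonincreasing. Its composition with the convex function $x\mapsto\|x-x'\|$ is concave. Integrating in $\gamma$ shows that $c_\gamma(\cdot,y)$ is uniformly Lipschitz and semiconcave on any fixed ball. Both properties are preserved by composition with $\phi$ and by taking minima.
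\end{proof}

\begin{lemma}\label{lem:sard}
Let $Z\subset\RR^2$, and let $h:Z\to\RR$ satisfy $|h(z)-h(z')|\le C_0\|z-z'\|^2$. Then $|h(Z)|=0$.
\end{lemma}

\begin{proof}
We may assume that $Z$ is compact. The image of the part of $Z$ inside a square has diameter at most $2C_0$ times the area of the square. So $h$ maps null sets to null sets, and it remains to consider the density points of $Z$.

Fix $N\in\mathbb N$ and a density point $z$. If $z'\in Z$ is close enough to $z$, then each point dividing $[z,z']$ into $N$ equal parts lies within $\|z-z'\|/N$ of $Z$. Chaining through these nearby points of $Z$ gives
\[
|h(z)-h(z')|\le9C_0\|z-z'\|^2/N .
\]
Let $Z_j$ be the set of $z\in Z$ for which this bound holds for all $z'\in Z$ with $\|z-z'\|\le1/j$. Covering $Z_j$ by grid squares of diameter $1/j$ shows that $|h(Z_j)|\le C/N$, with $C$ independent of $j$ and $N$. The sets $Z_j$ increase, and their union contains all density points. Let $j\to\infty$ and then $N\to\infty$.
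\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tame}]
By symmetry, assume that $\cX_0$ is tame. Let $\pi\in\Pi^\star$ and $\varphi,\psi\in\cD_\pi$. For each $x\in\cX_0$, choose $y$ with $(x,y)\in\spt(\pi)$. Up to additive constants, $c_\pi(\cdot,y)$ touches both $\varphi_0$ and $\psi_0$ from above at $x$. Hence, for $\phi$ as in Lemma \ref{lem:semiconcave}, the convex functions
\[
u=\Lambda\|\cdot\|^2-\varphi_0\circ\phi,\qquad \tilde u=\Lambda\|\cdot\|^2-\psi_0\circ\phi
\]
have a common subgradient $g_s$ at every $s\in\phi^{-1}(\cX_0)$. Note that $u-\tilde u=h_0\circ\phi$.

Suppose first that $k=2$. For $s,s'\in\phi^{-1}(\cX_0)$, both $u(s')-u(s)$ and $\tilde u(s')-\tilde u(s)$ lie between $\langle g_s,s'-s\rangle$ and $\langle g_{s'},s'-s\rangle$. With Minty's variable $z_s=s+g_s$, we get
\[
|h_0(\phi(s'))-h_0(\phi(s))|\le\langle g_{s'}-g_s,s'-s\rangle\le\tfrac14\|z_{s'}-z_s\|^2 .
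\]
Thus $h_0(\phi(s))$ is a function of $z_s$ to which Lemma \ref{lem:sard} applies. So $h_0$ maps the part of $\cX_0$ in any $2$-cell to a null set.

For rectifiable curves we argue as in \cite{Ford}. Let $\phi$ be an affine parametrization of a cube containing $\cX_0$, and let $t\mapsto s(t)$ be a Lipschitz curve in $\phi^{-1}(\cX_0)$. For almost every $t$, the maps $s$, $u\circ s$, and $\tilde u\circ s$ are differentiable at $t$. The last two derivatives both equal $\langle g_{s(t)},\dot s(t)\rangle$, by the subgradient inequality. Hence $h_0$ is constant on each rectifiable path component of $\cX_0$, and on its closure. Taking a countable union completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}\label{app:limit}

\begin{lemma}\label{lem:donsker}
Let $p\ge2$, $q\ge1$, and $\dim\cX_0\le3$. The uniform-norm metric entropy of $\cF$ at radius $\epsilon$ is $O(\epsilon^{-a})$ for some $a<2$. Under Assumption \ref{assn}, $\sqrt n(\hat\mu_n-\mu)$ converges in distribution to $G$ in $\mathcal C(\cF)$, and its norm is bounded in $L^2$ by a constant depending only on $\cF$.
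\end{lemma}

\begin{proof}
Bronshtein's theorem \cite[Corollary 2.7.10]{VW} states that uniformly bounded, uniformly Lipschitz convex functions on $[0,1]^k$ have entropy $O(\epsilon^{-k/2})$. By Lemma \ref{lem:semiconcave}, the first components of $\cF$ have entropy $O(\epsilon^{-3/2})$. For $\varphi\in\cF_\gamma$ and $\varphi'\in\cF_{\gamma'}$,
\[
\|\varphi_1-\varphi_1'\|_\infty\le\|\varphi_0-\varphi_0'\|_\infty+\|c_\gamma-c_{\gamma'}\|_\infty .
\]
It remains to cover the costs. We use a stratified form of Maurey's sampling argument; compare \cite{CKP,LOW}.

Put $D=d_0+d_1$, and partition $\cZ$ into at most $N$ Borel sets of diameter $O(N^{-1/D})$. From each set of $\gamma$-mass $m>0$, draw $\lceil Nm\rceil$ independent points according to $\gamma$, and give each point the weight $m/\lceil Nm\rceil\le1/N$. Call the resulting measure $\gamma'$. It has at most $2N$ atoms. Since $K$ is Lipschitz, $c_{\gamma'}(z)-c_\gamma(z)$ is a sum of at most $2N$ independent centered terms of size $O(N^{-1-1/D})$. Hoeffding's inequality and a union bound over an $N^{-2}$-net of $\cZ$ give a realization with
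\[
\|c_{\gamma'}-c_\gamma\|_\infty\le CN^{-1/2-1/D}\sqrt{\log N}.
\]
Round the atoms to this net, and the weights to multiples of $N^{-3}$. This adds an error $O(N^{-2})$ and leaves at most $e^{CN\log N}$ possibilities. So the costs have entropy $O(\epsilon^{-a})$ for every $a>2D/(D+2)$, which proves the first claim.

The random function $\varphi\mapsto\xi_1(\varphi)$ is Lipschitz with a deterministic constant, and the square root of the entropy is integrable at $0$. These are the hypotheses of the central limit theorem in $\mathcal C(\cF)$ of \cite{JM}. By Hoeffding's inequality, the increments of $\sqrt n(\hat\mu_n-\mu)$ are sub-Gaussian in the uniform metric. Dudley's chaining bound then gives the $L^2$ estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
By symmetry, Lemma \ref{lem:donsker} applies. By Skorokhod's representation theorem, we may assume that $\sqrt n(\hat\mu_n-\mu)\to G$ almost surely in $\mathcal C(\cF)$. Proposition \ref{prop:tame} and Theorem \ref{thm:stability}, with $t_n=n^{-1/2}$, give $T_n\to\sL(G)$ almost surely.
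\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}\label{app:counter}

Whitney \cite{Whi} proved that there are a function $H\in\mathcal C^2(\RR^3)$ and a compact arc $E$ such that $\nabla H=0$ on $E$ and $H$ is not constant on $E$. By Taylor's formula,
\begin{equation}\label{eq:whitney}
|H(v)-H(v')|\le C\|v-v'\|^2,\qquad v,v'\in E.
\end{equation}
We may rescale and translate $E$ freely.

For $x\in\RR^3$, write $\underline x=(x_1,x_2)$ and $x^\pm=(x_1,x_2,\pm x_3)$. For a symmetric $2\times2$ matrix $\bS$, put
\[
r_\bS(x,y)=2\big(\|x\|^2-\|y\|^2\big)^2+16(\underline x-\underline y)\tp\bS(\underline x-\underline y).
\]
Then $c_{\diag(\bS,0)}-r_\bS$ is separable, and $r_\bS(x,y^+)=r_\bS(x,y^-)$.

\medskip\noindent\emph{Step 1: a family of measures.}
Let $\mu^\circ$ be a centered law on three noncollinear points $a_1,a_2,a_3$ of the plane $\{x_3=0\}$, with distinct positive weights. The identity is the only GW plan for $(\mu^\circ,\mu^\circ)$. So the corresponding $\Phi$ has a unique minimizer $\bA^\circ=\diag(\bS^\circ,0)$, and $\bS^\circ$ is positive definite. Call $a_1,a_2,a_3,e_3,-2e_3,0$ the six \emph{sites}. There is $\theta>0$ such that $r_{\bS^\circ}\ge3\theta$ between distinct sites.

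Let $\rho>0$ be small, and place $E$ within distance $\rho$ of $e_3$. Let $(v_i)_{i\ge1}$ be distinct points, dense in $E$, with $H(v_1)\ne H(v_2)$. Set $\lambda=\sum_i3\cdot4^{-i}\delta_{v_i}$, and let $\bar v$ be its mean. A horizontal translation of $E$ by $w\in\RR^2$ adds $3\bar v_3w$ to $\int x_3\underline x\,d\lambda+2\bar v_3\underline{\bar v}$. After a translation of size $O(\rho)$, we may therefore assume that this vector is zero. For small $\epsilon>0$, the measure
\[
\mu'=\big(1-\tfrac52\epsilon\big)\mu^\circ+\epsilon\lambda+\tfrac\epsilon2\delta_{-2\bar v}
\]
has mass $1-\epsilon$, and satisfies $\int x\,d\mu'=0$ and $\int x_3\underline x\,d\mu'=0$.

Let $\tau$ be any probability measure on $[0,1]$ with mean $1/2$. Define $\pi^\tau$ as the law of the following pair $(X,Y)$.
\begin{itemize}
\item With probability $1-\epsilon$, draw $X\sim\mu'/(1-\epsilon)$ and put $Y=X^\pm$ with a fair sign.
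\item With probability $\epsilon$, put $X=\rho\varsigma_1e_1$ and $Y=\rho(\varsigma_1\ell,0,\varsigma_3)$, where $\ell\sim\tau$ and the fair signs $\varsigma_1,\varsigma_3$ are independent.
\end{itemize}
The marginals $\mu^\tau=(\mu_0,\mu_1^\tau)$ are centered. The measure $\mu_0$ is purely atomic and does not depend on $\tau$. The matrix $\bA^\star=\bM_{\pi^\tau}/2$ also does not depend on $\tau$. It has the form $\diag(\bS^\star,0)$ with $\bS^\star$ symmetric, and tends to $\bA^\circ$ as $\epsilon\downarrow0$.

Let $\mathcal Y$ be the union of the supports of all $\mu_1^\tau$, which is compact. The sets $\cX_0$ and $\mathcal Y$ each split into six clusters, $P_j$ and $Q_j$ respectively. These lie within $O(\rho)$ of the $j$-th site or its mirror image, and $\mu_0(P_j)=\mu_1^\tau(Q_j)$. We call the cluster at $e_3$ the \emph{arc}, and the cluster at $0$ the \emph{tuner}.

Fix $\rho$ and a closed ball $\cU$ about $\bA^\circ$ so small that the following hold.
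\begin{itemize}
\item For $\bA\in\cU$, we have $\bA_{11}>0$ and $\beta(\bA):=|\bA_{13}|/\bA_{11}\le1/4$.
\item For $\bA\in\cU$, the cost $r_{\bS^\circ}-32x\tp(\bA-\bA^\circ)y$ is at most $\theta$ on each $P_j\times Q_j$, and at least $2\theta$ on $P_i\times Q_j$ for $i\ne j$.
\item If $\diag(\bS,0)\in\cU$ with $\bS$ symmetric, then $r_\bS$ satisfies the same two bounds, and
\begin{equation}\label{eq:coercive}
r_\bS(v,v'^{\pm})\ge c\|v-v'\|^2,\qquad v,v'\in E .
\end{equation}
\end{itemize}
The last bound is available because $x\mapsto(\underline x,\|x\|^2)$ is bi-Lipschitz near $e_3$.

Write $\Phi_\tau$ for the objective of $\mu^\tau$. Its minimizers lie in a fixed bounded set. On that set, $\Phi_\tau$ converges as $\epsilon\downarrow0$ to the objective of $(\mu^\circ,\mu^\circ)$, uniformly in $\bA$ and $\tau$. So for small $\epsilon$, all minimizers of $\Phi_\tau$ lie in $\cU$, and $\bA^\star$ is interior to $\cU$.

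For $\bA\in\cU$, the OT problem splits into the six clusters. Indeed, the cost in the second item differs from $c_\bA$ by a separable function. Choose optimal potentials for this cost in each cluster, with the first potential having maximum $0$. The second potential is then at most $\theta$. Together, these potentials satisfy the dual constraint, strictly so across clusters. Hence every OT plan for $c_\bA$ is concentrated on $\bigcup_jP_j\times Q_j$, and the OT value is the sum of the six values.

\medskip\noindent\emph{Step 2: computing $\Phi_\tau$.}
Four clusters have a single point in $P_j$, and so admit only one coupling.

On the arc, put $\kappa(v^\pm)=v$. For a coupling $\gamma$ of the normalized marginals of this cluster, its $c_\bA$-cost minus that of the normalized restriction of $\pi^\tau$ equals
\[
\int\big[r_{\bS^\star}(x,y)-32(x-\kappa(y))\tp(\bA-\bA^\star)y\big]d\gamma .
\]
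By \eqref{eq:coercive}, this is at least $-C\|\bA-\bA^\star\|_\rF^2$, with $C$ independent of $\epsilon$. Its minimum over $\gamma$ is thus $-N(\bA)$, where $N$ is continuous, is independent of $\tau$, and satisfies $0\le N(\bA)\le C\|\bA-\bA^\star\|_\rF^2$.

On the tuner, $\|x\|=\rho$, so the quartic term does not depend on the coupling. Since the law of $Y$ is symmetric there, the maximal value of $\EE[X\tp\bA Y]$ over normalized couplings is
\[
\rho^2\EE|\bA_{11}\varsigma_1\ell+\bA_{13}\varsigma_3|=\rho^2\bA_{11}\big(\tfrac12+u_\tau(\beta(\bA))\big),\qquad u_\tau(s):=\int(s-\ell)_+\,d\tau(\ell).
\]
The plan $\pi^\tau$ achieves $\rho^2\bA_{11}/2$.

Finally, $32\|\bA\|_\rF^2+\int c_\bA\,d\pi^\tau$ equals $32\|\bA-\bA^\star\|_\rF^2$ plus a constant. Adding the contributions gives, for $\bA\in\cU$,
\begin{equation}\label{eq:Phi}
\Phi_\tau(\bA)-\Phi_\tau(\bA^\star)=32\epsilon\rho^2\bA_{11}\big(g(\bA)-u_\tau(\beta(\bA))\big),\quad
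g(\bA):=\frac{32\|\bA-\bA^\star\|_\rF^2-\epsilon N(\bA)}{32\epsilon\rho^2\bA_{11}} .
\end{equation}
Now fix $\epsilon$ so small that $c\|\bA-\bA^\star\|_\rF^2\le g(\bA)\le C\|\bA-\bA^\star\|_\rF^2$ on $\cU$.

\medskip\noindent\emph{Step 3: two dense sets of parameters.}
The map $\tau\mapsto u_\tau$ is a bijection onto the convex functions that vanish on $(-\infty,0]$ and equal $s-1/2$ on $[1,\infty)$. Weak convergence of $\tau$ corresponds to uniform convergence of $u_\tau$. Let
\[
\cT=\{\tau:\ u_\tau\circ\beta\le g\text{ on }\cU\}.
\]
This is a compact metrizable space, and it contains $\delta_{1/2}$. By \eqref{eq:Phi}, for $\tau\in\cT$ the minimizers of $\Phi_\tau$ are the points of $\cU$ where $u_\tau\circ\beta=g$. They include $\bA^\star$.

Call $\tau\in\cT$ \emph{strict} if $0\notin\spt(\tau)$ and $\bA^\star$ is the only minimizer. Strict parameters are dense. Indeed, for $\tau\in\cT$ and small $\delta>0$, the function $\max\{(s-\frac12)_+,u_\tau(s)-\delta\}$ defines a strict parameter. This is because it vanishes for $s\le\delta$ and equals $(u_\tau-\delta)_+$ on $[0,\frac14]$.

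Call $\tau\in\cT$ \emph{tied} if some minimizer has $\bA_{13}\ne0$. Tied parameters are also dense. For $k\ge2$, let $b_k=\max_\cU(\beta-kg)$, attained at $\bA_k$. Along the ray $\bA^\star+te_1e_3\tp$, the function $\beta$ is linear in $t>0$ and $g=O(t^2)$. Hence $\beta(\bA_k)\ge b_k>0$. For $\tau\in\cT$, the function $\max\{u_\tau(s),(s-b_k)/k\}$ is within $1/k$ of $u_\tau$. It defines an element of $\cT$ for which $\bA_k$ is a minimizer.

We will follow the functional $\omega(\varphi)=\varphi_0(v_1)-\varphi_0(v_2)$.

\begin{lemma}\label{lem:strict}
If $\tau$ is strict, then $\pi^\tau$ is the only GW plan for $\mu^\tau$, and \eqref{eq:lower} holds at $\mu^\tau$. Moreover, $\omega$ takes two values on $\cD_{\pi^\tau}$ that differ by $2\omega_0$, where $\omega_0>0$ does not depend on $\tau$.
\end{lemma}

\begin{proof}
Since $0\notin\spt(\tau)$, we have $X=\kappa(Y)$ under $\pi^\tau$ for a continuous map $\kappa:\cX_1\to\cX_0$. Put
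\[
\Delta(x,y)=r_{\bS^\star}(x,y)-r_{\bS^\star}(\kappa(y),y),
\]
which differs from $c_{\pi^\tau}$ and from $c_{\bA^\star}$ by separable functions. Across clusters, $\Delta\ge\theta$. On the arc, \eqref{eq:coercive} applies. On the tuner, $\Delta(-\kappa(y),y)=64\rho\bS^\star_{11}|y_1|$ is bounded away from zero. Hence $\Delta\ge c_\tau\|x-\kappa(y)\|^2$ on $\cZ$ for some $c_\tau>0$. So $\pi^\tau$ is the only OT plan for $c_{\bA^\star}$, and thus the only GW plan.

Let $f=H$ on $E$ and $f=0$ elsewhere on $\cX_0$. By \eqref{eq:whitney}, \eqref{eq:coercive}, and the bound across clusters, there is $\delta>0$, independent of $\tau$, with $\delta|f(x)-f(\kappa(y))|\le\Delta(x,y)$. Both pairs $\pm\delta(f,-f\circ\kappa)$ are then optimal potentials for $\Delta$. This gives the last claim, with $\omega_0=\delta|H(v_1)-H(v_2)|$.

For $\pi\in\Pi(\mu^\tau)$, we have $\int c_{\pi^\tau}d(\pi-\pi^\tau)=\int\Delta\,d\pi$. By \eqref{eq:quad} and the Cauchy-Schwarz inequality,
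\begin{equation}\label{eq:small}
|J(\pi-\pi^\tau)|=8\Big\|\int(x-\kappa(y))y\tp d\pi\Big\|_\rF^2\le C_\tau\,\pi\big(x\ne\kappa(y)\big)\int\Delta\,d\pi .
\end{equation}
As $\pi\to\pi^\tau$ weakly within $\Pi(\mu^\tau)$, the difference $x-\kappa(y)$ tends to zero in probability. Both $x$ and $\kappa(y)$ have the purely atomic law $\mu_0$. Restricting to finitely many atoms of nearly full mass shows that $\pi(x\ne\kappa(y))\to0$.

Let $\eta=\nu-\mu^\tau$ with $\nu\in\fP$, and let $\pi_t$ be a GW plan for $\mu^\tau+t\eta$. Choose $\pi_t'\in\Pi(\mu^\tau)$ by (F3). Both plans converge weakly to $\pi^\tau$, and $J(\pi_t')-J(\pi^\tau)=O(t)$. By \eqref{eq:expand} and \eqref{eq:small}, we get first $\int\Delta\,d\pi_t'=O(t)$, and then $J(\pi_t'-\pi^\tau)=o(t)$. By (F4), \eqref{eq:expand}, and weak duality,
\[
J(\pi_t)-J(\pi^\tau)=\int c_{\pi^\tau}d(\pi_t-\pi^\tau)+o(t)\ge t\sigma_{\pi^\tau}(\eta)+o(t).
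\]
This proves \eqref{eq:lower}.
\end{proof}

\begin{lemma}\label{lem:tied}
If $\tau$ is tied, there is a GW plan $\pi$ for $\mu^\tau$ such that $\omega$ is constant on $\cD_\pi$.
\end{lemma}

\begin{proof}
Let $\bA$ be a minimizer with $\bA e_3\ne0$, and let $\pi$ be an OT plan for $c_\bA$. Take $\varphi,\psi\in\cD_\pi$, with $h_0,h_1$ as in \eqref{eq:h}. On the arc cluster, $\pi/\epsilon$ couples $\lambda$ with its symmetrization, and $h_0(x)=h_1(y)$ on its support. So for every $s\in\RR$,
\[
\sum_i4^{-i}\Big(\mathbf 1\{h_0(v_i)=s\}-\tfrac12\mathbf 1\{h_1(v_i^+)=s\}-\tfrac12\mathbf 1\{h_1(v_i^-)=s\}\Big)=0 .
\]
Each bracket lies in $\{0,\pm\frac12,\pm1\}$, and $\sum_{j>i}4^{-j}=4^{-i}/3$. Hence every bracket vanishes, which means that $h_0(v_i)=h_1(v_i^\pm)$ for all $i$.

Define the compact set
\[
Z=\{v\in E:\ (v,v^+)\in\spt(\pi)\text{ and }(v,v^-)\in\spt(\pi)\}.
\]
Given a value $s$ taken by $h_0$ on the atoms of $\lambda$, let $i$ be the first index with $h_0(v_i)=s$. The mass at $v_i^\pm$ can be matched only with atoms $v_j$ such that $h_0(v_j)=s$, so $j\ge i$. That mass is $\lambda(\{v_i\})/2$, whereas the atoms with $j>i$ have total mass $\lambda(\{v_i\})/3$. Therefore $v_i\in Z$. By density and compactness, $h_0(E)=h_0(Z)$.

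Put $r=c_\pi-\varphi_0\oplus\varphi_1\ge0$. For $v,w\in Z$, we have $r(v,v)=r(w,w^\pm)=0$. Since $c_\pi-c_\bA$ is separable,
\begin{equation}\label{eq:mono}
0\le r(v,w^\pm)+r(w,v)=4\big(\|v\|^2-\|w\|^2\big)^2+32(v-w)\tp\bA(v-w^\pm).
\end{equation}
With the plus sign, this gives
\[
h_0(v)-h_0(w)=h_0(v)-h_1(w)\le r(v,w)\le C\|v-w\|^2 .
\]
With the minus sign, use $v-w^-=v-w+2w_3e_3$ and the fact that $w_3$ is close to $1$. Exchanging $v$ and $w$ as well, we obtain
\[
|(v-w)\tp\bA e_3|\le C\|v-w\|^2 .
\]
Thus the orthogonal projection onto the plane $(\bA e_3)^\perp$ is bi-Lipschitz on every subset of $Z$ of small enough diameter. Lemma \ref{lem:sard} now gives $|h_0(Z)|=0$. Since $h_0(E)=h_0(Z)$ is an interval, $h_0$ is constant on $E$. Hence $\omega(\psi)=\omega(\varphi)$.
\end{proof}

\medskip\noindent\emph{Step 4: the category argument.}
From now on, form the class $\cF$ on $\cX_0\times\mathcal Y$. Potentials for $\mu^\tau$ extend to $\mathcal Y$ by their defining formula, so all sets of potentials become subsets of this one class. The proof of Lemma \ref{lem:donsker} applies to it. In particular, $T_n$ is bounded in $L^2$, and so is the norm of the Gaussian limit $G^\tau$, uniformly in $\tau$.

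The function $m_n(\tau)=\EE T_n$ is continuous on $\cT$, by (F2). Suppose, for a contradiction, that $T_n$ converges in distribution for every $\tau\in\cT$. Then $m=\lim_nm_n$ exists everywhere. By Baire's theorem on pointwise limits of continuous functions, $m$ has a point of continuity.

Theorem \ref{thm:stability}, Skorokhod's theorem, and uniform integrability give
\[
m(\tau)\le\EE\max_{\cD_\pi}G^\tau\quad\text{for every GW plan $\pi$ for $\mu^\tau$}.
\]
By Lemma \ref{lem:strict}, equality holds when $\tau$ is strict.

Fix a strict $\tau$ and tied parameters $\tau_k\to\tau$, with plans $\pi_k$ from Lemma \ref{lem:tied}. By (F2), $\pi_k\to\pi^\tau$. Along a subsequence, the constant value of $\omega$ on $\cD_{\pi_k}(\mu^{\tau_k})$ converges to some $\bar\omega$. By (F1), all limit points of these sets lie in
\[
\cD'=\{\varphi\in\cD_{\pi^\tau}:\omega(\varphi)=\bar\omega\}.
\]
The covariances of $G^{\tau_k}$ converge to that of $G^\tau$, and the entropy bound makes these processes uniformly tight. So $G^{\tau_k}\to G^\tau$ in distribution in $\mathcal C(\cF)$. Using Skorokhod's theorem and uniform integrability again,
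\[
\limsup_km(\tau_k)\le\EE\max_{\cD'}G^\tau .
\]

It remains to compare this with $m(\tau)$. Let $p_i=\mu_0(\{v_i\})$. Merging the atoms $v_1$ and $v_2$ decomposes the Brownian bridge as follows: $G^\tau=W\omega+G'$, where $W\sim N(0,p_1p_2/(p_1+p_2))$ is independent of the centered Gaussian process $G'$. By Jensen's inequality, $\EE\|G'\|_\cF\le\EE\|G^\tau\|_\cF\le C_1$, with $C_1$ independent of $\tau$. By Lemma \ref{lem:strict}, some $\psi\in\cD_{\pi^\tau}$ satisfies $|\omega(\psi)-\bar\omega|\ge\omega_0$. Since $\cD'\subset\cD_{\pi^\tau}$,
\[
\max_{\cD_{\pi^\tau}}G^\tau-\max_{\cD'}G^\tau\ge\big(W(\omega(\psi)-\bar\omega)-2\|G'\|_\cF\big)_+ .
\]
Taking expectations, with Jensen's inequality conditionally on $W$, yields
\[
m(\tau)-\limsup_km(\tau_k)\ge\EE(\omega_0W-2C_1)_+>0 .
\]
The right side does not depend on $\tau$. So the oscillation of $m$ is bounded below by a fixed positive constant on the dense set of strict parameters. Hence $m$ is nowhere continuous, a contradiction. Therefore $T_n$ fails to converge in distribution for some $\tau\in\cT$. \qed

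\subsection{Proof of Theorem \ref{thm:null}}\label{app:null}

The case of point masses is trivial. Otherwise, after applying isometries, we may assume that $\mu_0=\mu_1$ is centered and spans $\RR^d$. Its covariance matrix $\bSig$ is then invertible. Let $\Gamma$ be the compact group of orthogonal matrices preserving $\mu_0$. For $\bU\in\Gamma$, let $\pi_\bU$ be the law of $(\bU Y,Y)$ with $Y\sim\mu_0$. These are the GW plans, and
\[
c_{\pi_\bU}(x,y)=r(x,\bU y),\qquad r(x,y)=\|\Psi(x)-\Psi(y)\|^2,\qquad\Psi(x)=\big(\sqrt2\|x\|^2,\sqrt8\,\bSig^{1/2}x\big).
\]
The function $r$ is the bound in the definition of $\mathcal H$. So the potentials for $\pi_\bU$ are the pairs $(h,-h\circ\bU)$ with $h\in\mathcal H$, up to normalization. As in the proof of Theorem \ref{thm:limit}, it therefore suffices to prove \eqref{eq:lower}.

\begin{lemma}\label{lem:growth}
There is $C$ such that $\min_{\bU\in\Gamma}\int\|x-\bU y\|^2d\pi\le CJ(\pi)$ for all $\pi\in\Pi(\mu)$.
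\end{lemma}

\begin{proof}
The first part is a Procrustes bound, similar to \cite[Lemma 4.4]{ZGMS}. By \eqref{eq:quad}, we have $J(\pi)\ge8(\|\bSig\|_\rF^2-\|\bM_\pi\|_\rF^2)$. Choose an orthogonal $\bO$ such that $\mathbf P=\bM_\pi\bO\tp$ is symmetric and positive semidefinite. Put $\mathbf B=\bSig+\bO\bSig\bO\tp$. Then $\mathbf B-2\mathbf P=\int(x-\bO y)(x-\bO y)\tp d\pi$ is positive semidefinite, and
\[
\tfrac12J(\pi)\ge\|\mathbf B\|_\rF^2-4\|\mathbf P\|_\rF^2=\langle\mathbf B-2\mathbf P,\mathbf B+2\mathbf P\rangle_\rF\ge2\lambda_{\min}(\bSig)\int\|x-\bO y\|^2d\pi .
\]
It now suffices to show that $\dist(\bO,\Gamma)\le CW_2(\mu_0,\bO_\sharp\mu_0)$ for all orthogonal $\bO$, where $W_2$ is the $2$-Wasserstein distance.

Suppose not. Then there are $\bO_n\notin\Gamma$ with $W_2(\mu_0,(\bO_n)_\sharp\mu_0)=o(\dist(\bO_n,\Gamma))$. By compactness, $\dist(\bO_n,\Gamma)\to0$. After right multiplication by elements of $\Gamma$, we may write $\bO_n=\exp(s_n\mathbf\Omega_n)$ with $s_n\downarrow0$, where $\mathbf\Omega_n$ is a skew-symmetric matrix of unit norm orthogonal to the Lie algebra of $\Gamma$. Along a subsequence, $\mathbf\Omega_n\to\mathbf\Omega$. For $s>0$ and $k=\lfloor s/s_n\rfloor$, the triangle inequality gives
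\[
W_2\big(\mu_0,(\bO_n^k)_\sharp\mu_0\big)\le k\cdot o(s_n)\to0 .
\]
Thus $\exp(s\mathbf\Omega)\in\Gamma$ for all $s>0$. So the unit vector $\mathbf\Omega$ both belongs to the Lie algebra of $\Gamma$ and is orthogonal to it, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:null}]
Let $\eta=\nu-\mu$ with $\nu\in\fP$, and let $t\downarrow0$ along a sequence realizing the lower limit in \eqref{eq:lower}. Let $\pi_t$ be a GW plan for $\mu+t\eta$, and choose $\pi_t'\in\Pi(\mu)$ by (F3). Then $J(\pi_t')=O(t)$. Let $\bU_t$ be given by Lemma \ref{lem:growth} for $\pi_t'$.

Replace both plans by their images under $(x,y)\mapsto(x,\bU_ty)$, which does not change $J$. For $(X,Y)\sim\pi_t$, we now have $\EE\|Y-X\|^2=O(t)$. If $\tilde X$ is any random variable with the law of $X$, weak duality gives
\begin{equation}\label{eq:weak}
\EE\,r(\tilde X,Y)\ge t\sigma_{\pi_{\bU_t}}(\eta)\ge t\sL(\eta).
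\end{equation}

Since $X\sim(1-t)\mu_0+t\nu_0$, we may enlarge the probability space so that $X\sim\mu_0$ conditionally on an event $B$ of probability $1-t$. The vector fields
\[
v_t(x)=t^{-1/2}\,\EE[Y-X\mid X=x,B]
\]
are bounded in $L^2(\mu_0)$. Along a subsequence they converge weakly to some $v$. For smooth $f$, we have $\EE f(Y)-\EE f(X)=O(t)$, so Taylor's formula gives $\int\langle\nabla f,v\rangle\,d\mu_0=0$.

Thus the constant curve $\mu_0$ solves the continuity equation with velocity $v\in L^2(\mu_0)$. By the superposition principle \cite[Theorem 8.2.1]{AGS}, there is a random absolutely continuous curve $(Z_s)_{s\in[0,1]}$ such that $Z_s\sim\mu_0$ for all $s$ and $\dot Z_s=v(Z_s)$ for almost every $s$. Approximating $v$ in $L^2(\mu_0)$ by continuous fields shows that $v(Z_s)\to v(Z_0)$ in $L^2$ as $s\downarrow0$. Consequently,
\begin{equation}\label{eq:flow}
\frac{Z_s-Z_0}s\to v(Z_0),\qquad\frac{\Psi(Z_s)-\Psi(Z_0)}s\to(D\Psi\,v)(Z_0)\quad\text{in }L^2 .
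\end{equation}
Set $a=\int\|D\Psi\,v\|^2d\mu_0$ and $b=8\|\int xv(x)\tp d\mu_0\|_\rF^2$. Apply \eqref{eq:expand} at the identity plan $\pi_{\mathbf I}$ to the law of $(Z_0,Z_s)$, which belongs to $\Pi(\mu)$. By \eqref{eq:quad} and \eqref{eq:flow}, its GW cost is $s^2(a-b)+o(s^2)$. Hence $a\ge b$.

On $B$, draw the curve $Z$ conditionally on $Z_0=X$, and put $\tilde X=Z_{\sqrt t}$. Off $B$, put $\tilde X=X$. Then $\tilde X$ has the law of $X$. For every $w\in L^2(\mu_0;\RR^{d+1})$,
\[
t^{-1/2}\,\EE\big[\mathbf 1_B\langle\Psi(Y)-\Psi(X),w(X)\rangle\big]\to\int\langle D\Psi\,v,w\rangle\,d\mu_0 .
\]
For bounded $w$ this follows from Taylor's formula. The general case follows by density, since the left side is at most $C\|w\|_{L^2(\mu_0)}$ in absolute value. Expand the square in $r(\tilde X,Y)$ around $\Psi(X)$, and use this limit with $w=D\Psi\,v$ together with \eqref{eq:flow}. This gives
\[
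\EE\,r(\tilde X,Y)=\EE\,r(X,Y)-2ta+ta+o(t).
\]
On the other hand, $\bM_{\pi_t'}-\bSig=\sqrt t\int xv(x)\tp d\mu_0+o(\sqrt t)$. By \eqref{eq:expand}, (F4), and \eqref{eq:quad},
\[
J(\pi_t)=\EE\,r(X,Y)+J(\pi_t'-\pi_{\mathbf I})+o(t)=\EE\,r(X,Y)-tb+o(t).
\]
Combining the last two displays with \eqref{eq:weak}, we conclude that
\[
J(\pi_t)\ge t\sL(\eta)+t(a-b)+o(t)\ge t\sL(\eta)+o(t).
\]
This proves \eqref{eq:lower}.
\end{proof}

\end{document}
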